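\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A'}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{Lthm}{Lindel\"of's Theorem}
\newtheorem*{LFthm}{Leau--Fatou Flower Theorem}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\clC}{\overline{\C}}
\newcommand{\bd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Denjoy--Carleman--Ahlfors theorem for Baker domains}
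\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire function, or a transcendental meromorphic function with finitely many poles, of finite lower order $\mu$. We prove that $s+2h+2a\le 4\mu$, where $s$ and $h$ are the numbers of simply parabolic and of hyperbolic invariant Baker domains and $a$ is the number of finite asymptotic values. The inequality is sharp. It implies that all but at most $4\mu$ invariant Baker domains contain a critical point. The proof rests on a flower theorem at the essential singularity: in all but at most $2\mu$ of the gaps between Baker domains, $f$ is conformally conjugate to a parabolic germ. For entire maps we obtain finiteness theorems for cycles of Baker domains as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f:\C\to\clC$ be a transcendental meromorphic function. An \emph{invariant Baker domain} of $f$ is a component $U$ of the Fatou set such that $f(U)\subset U$ and the iterates $f^n$ tend to $\infty$ on $U$. When $f$ has finitely many poles, the dynamics inside $U$ is known from the work of Baker, Pommerenke, Cowen and K\"onig (see \cite{cowen,konig}). On an absorbing subdomain of $U$, the map is conformally conjugate to the translation $\omega\mapsto\omega+1$ on an absorbing part of a model domain $\Omega$, which is
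\begin{itemize}
\item the whole plane (\emph{doubly parabolic}, or parabolic~I, type),
\item a horizontal half-plane (\emph{simply parabolic}, or parabolic~II, type), or
\item a horizontal strip (\emph{hyperbolic} type).
\end{itemize}
Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{bfjk} characterized the first type for self-maps of general hyperbolic domains. They showed that, among Baker domains of arbitrary meromorphic maps, this type guarantees a simply connected absorbing domain, while the others need not have one. We show that the same dichotomy governs a global question: how many Baker domains can a function have?

Periodic Fatou components are usually counted by means of singular values, as in the Fatou--Shishikura inequality \cite{shishikura}. This fails for Baker domains, which need not contain a singular value \cite{herman,el,berg95,barfag}. How such domains are related to the singular set is Question~4 in Bergweiler's survey \cite{berg93}. The answers obtained in \cite{berg95,bfjk-sing} and recently in \cite{ye} locate singular orbits near a given domain, and \cite{rempe} shows that these orbits may all be bounded when there are infinitely many poles. These results do not limit the number of domains. As for growth, Baker \cite{baker81} proved that an entire function of order less than $1/2$ has no invariant Baker domain, whereas $z+e^{-z}$, of order $1$, has infinitely many \cite{bakdom}; see \cite{rs} for further such families and \cite{rippon} for a survey.

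The Baker domains of $z+e^{-z}$ are doubly parabolic. Our main result shows that in finite order only this type can occur infinitely often. We denote by
\[
\mu=\liminf_{r\to\infty}\frac{\log T(r,f)}{\log r}
\]
the lower order of $f$.

\begin{thmA}
Let $f$ be a transcendental meromorphic function with finitely many poles and lower order $\mu<\infty$. Let $s$ and $h$ be the numbers of its simply parabolic and hyperbolic invariant Baker domains, and let $a$ be the number of its finite asymptotic values. Then
\[
s+2h+2a\le 4\mu .
\]
\end{thmA}

Dropping $s$ and $h$ gives the Denjoy--Carleman--Ahlfors Theorem, $a\le 2\mu$. The weights are those of the Fatou--Shishikura inequality, with simply parabolic domains in the place of Siegel discs, hyperbolic domains in the place of Herman rings, and the lower order in the place of the degree. To our knowledge, even the finiteness of $s$ and $h$ is new. One consequence is that Fatou's theorem on critical points in basins holds for Baker domains, with boundedly many exceptions.

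\begin{corA}
Let $f$ be as in Theorem~A.
\begin{itemize}
\item[$(a)$] All but at most $4\mu$ invariant Baker domains of $f$ contain a critical point. In particular, $f$ is univalent on at most $4\mu$ of them.
\item[$(b)$] If $f$ has an invariant Baker domain of any type, then $a\le 2\mu-1$.
\end{itemize}
\end{corA}

Theorem~A follows from a description of the dynamics \emph{between} Baker domains. Each invariant Baker domain contains an invariant curve to $\infty$, which we call a \emph{ray}. A boundary line of $\Omega$ gives the ray a \emph{wall} on its left or on its right, so the three types have $0$, $1$ and $2$ walls respectively. Finitely many rays and asymptotic curves cut a neighbourhood of $\infty$ into \emph{gaps}. Precise definitions are given in Section~\ref{sec:rays}.

\begin{thmB}
Let $f$ be as in Theorem~A. Choose finitely many invariant Baker domains and finite asymptotic values of $f$, with one ray or asymptotic curve for each. Then all but at most $2\mu$ of the resulting gaps $G$ have the following properties.
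\begin{itemize}
\item[$(a)$] The sides of $G$ are two different rays.
\item[$(b)$] A conformal map of $G$ onto the upper half-plane, sending $\infty$ to $0$, conjugates $f$ near $\infty$ to the restriction of a holomorphic germ
\[
\Phi(\zeta)=\zeta-c\,\zeta^{m+1}+\cdots
\]
with real coefficients, where $c>0$ and $m\ge2$ is even.
\item[$(c)$] Neither ray has a wall on the side facing $G$.
\end{itemize}
\end{thmB}

For example, let $f(z)=z+e^{-z}$ and consider the gap between the rays in the lines $\Im z=0$ and $\Im z=-2\pi$. In the local coordinate $\zeta=e^{-z/2}$ the germ is $\zeta e^{-\zeta^2/2}$.

Now let $f$ be entire. A \emph{cycle of Baker domains} of period $q$ is a cycle of $q$ Fatou components, each an invariant Baker domain of $f^q$. They all have the same type. Theorem~A says nothing about $f^q$, which in general has infinite order, but the method still applies.

\begin{defn*}[{\bf Balanced cycle}]
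Let $A\ge 1$. A cycle of period $q$ is \emph{$A$-balanced} if it contains a point $z$ such that
\[
\limsup_{n\to\infty}\frac{\log|f^{nq+j}(z)|}{\log|f^{nq}(z)|}\le A\qquad\text{for } j=0,\dots,q-1.
\]
\end{defn*}

Thus a cycle is $1$-balanced if orbits escape fastest in one fixed component, and in particular if consecutive points of an orbit have comparable moduli.

\begin{thmC}
Let $f$ be a transcendental entire function of lower order $\mu<\infty$, with $a$ finite asymptotic values.
\begin{itemize}
\item[$(a)$] For $A\ge1$, the numbers $s$ and $h$ of simply parabolic and hyperbolic $A$-balanced cycles, of all periods together, satisfy $s+2h+2a\le 4A\mu$.
\item[$(b)$] For $p\ge 1$, the numbers $s$ and $h$ of all simply parabolic and hyperbolic cycles of period dividing $p$ satisfy $s+2h\le 8p\mu$.
\end{itemize}
In each of these two classes, all but finitely many cycles contain a critical point.
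\end{thmC}

We have not been able to decide whether the total number of cycles that are not doubly parabolic is always finite, without a restriction on the period or on the balance.

Finally, Theorem~A is sharp and its growth hypothesis cannot be omitted.

\begin{thmD}
For every integer $N\ge1$ there is an entire function of order and lower order $N/2$ with $N$ hyperbolic invariant Baker domains. There is also an entire function, necessarily of infinite lower order, with infinitely many of them.
\end{thmD}

The proofs use the classical harmonic measure approach to the Denjoy--Carleman--Ahlfors Theorem, together with Baker's observation \cite{baker81} that $f$ grows at most linearly on an invariant curve. The main new step is to apply the Phragm\'en--Lindel\"of principle in a gap twice, to an auxiliary function $g$ and then to $g\circ f$. This shows that the end of the gap is mapped into the gap, and Schwarz reflection then turns the essential singularity into a fixed point. Reflection has been used before for the inner function of a single Baker domain, see \cite{berg01}.

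Section~\ref{sec:back} collects the known results that we need, and Section~\ref{sec:rays} introduces rays and gaps. Theorems~A and~B are proved in Section~\ref{sec:flower}, Theorem~C in Section~\ref{sec:periodic}, and Theorem~D in Section~\ref{sec:ex}.

\section{Background}\label{sec:back}

Closures and boundaries are taken in $\C$ unless we say otherwise. We write $\HH^+$ for the upper half-plane, $\D(z,r)$ for a Euclidean disc, $M(r,g)$ for the maximum modulus, and $\varrho_U(\cdot,\cdot)$ for the hyperbolic distance in $U$. The letter $C$ denotes positive constants, which may change from line to line.

In a simply connected domain $U\subsetneq\C$ the hyperbolic density is at least $1/(2\dist(z,\bd U))$, see \cite[Theorem~I.4.3]{cg}. Integration gives
\begin{equation}\label{eq:koebe}
\varrho_U(z,z')\ge\frac12\log\left(1+\frac{|z-z'|}{\dist(z,\bd U)}\right).
\end{equation}
In particular, a bound on $\varrho_U(z,z')$ implies $|z'|\le C(1+|z|)$. Baker domains of entire functions are simply connected \cite{baker75}.

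A subdomain $W\subset U$ is \emph{absorbing} for $f:U\to U$ if $f(W)\subset W$ and each compact subset of $U$ is mapped into $W$ by some iterate.

\begin{thm}[\cite{cowen,konig}, see also \cite{bfjk}]\label{thm:model}
Let $U$ be an invariant Baker domain of a transcendental meromorphic function $f$ with finitely many poles. There are a simply connected absorbing domain $W\subset U$, a domain
\[
\Omega=\{\omega:\ y_-<\Im \omega<y_+\},\qquad -\infty\le y_-<0<y_+\le\infty,
\]
and a holomorphic map $\psi:U\to\Omega$ such that $\psi\circ f=\psi+1$, the map $\psi$ is univalent on $W$, and $\psi(W)$ is absorbing in $\Omega$ for $\omega\mapsto\omega+1$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{bfjk}}]\label{thm:step}
In Theorem~{\rm\ref{thm:model}}, each of the following conditions, for some or equivalently for every $z\in U$, is equivalent to $\Omega=\C$:
\[
\varrho_U(f^{n+1}(z),f^n(z))\to0,\qquad \frac{|f^{n+1}(z)-f^n(z)|}{\dist(f^n(z),\bd U)}\to0 .
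\]
\end{thm}

\begin{Lthm}[{see \cite[Chapter III]{nev}}]
Let $G$ be a Jordan domain in $\clC$ with $\infty$ on its boundary. Let $H$ be bounded and holomorphic in $G$ and continuous on $\overline G$. If $H$ has a limit at $\infty$ along each of the two boundary arcs ending there, then the limits are equal, and $H(z)$ tends to their common value as $z\to\infty$ in $\overline G$.
\end{Lthm}

\begin{LFthm}[{see \cite[\S10]{milnor}}]
Let $\Phi(\zeta)=\zeta-c\zeta^{m+1}+\cdots$ with $c>0$. For each direction $\arg\zeta=2\pi j/m$ there are an arbitrarily small petal $P_j$, on which $\Phi^n\to0$ in this direction, and a conformal map $\alpha_j:P_j\to\{\Re w>0\}$ with $\alpha_j\circ\Phi=\alpha_j+1$. Every orbit converging to $0$ and avoiding $0$ enters a petal. If $\Phi$ has real coefficients and the direction is real, then $P_j$ and $\alpha_j$ can be chosen symmetric with respect to $\R$.
\end{LFthm}

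The next estimate is the usual core of the Denjoy--Carleman--Ahlfors Theorem.

\begin{lem}\label{lem:tsuji}
Let $D_1,\dots,D_\ell\subset\D(0,r)$ be disjoint domains, none of which contains a circle centred at $0$. Let $z_i\in D_i$ with $|z_i|\le R<r/4$, and let $\omega_i$ be the harmonic measure of $\bd D_i\cap\{|z|=r\}$ in $D_i$. Then
\[
\min_i\omega_i(z_i)\le C\,r^{-\ell/2},
\]
where $C$ depends only on $\ell$ and $R$.
\end{lem}

\begin{proof}
Let $\theta_i(t)$ be the angular measure of $D_i\cap\{|z|=t\}$. By Tsuji's inequality \cite[Theorem~III.67]{tsuji},
\[
\omega_i(z_i)\le C\exp\left(-\pi\int_{2R}^{r/2}\frac{dt}{t\,\theta_i(t)}\right)
\]
with an absolute constant $C$. Since $\sum\theta_i\le2\pi$, we have $\sum 1/\theta_i\ge \ell^2/(2\pi)$. So for some $i$ the exponent is at most $-(\ell/2)\log(r/4R)$.
\end{proof}

\section{Rays, walls and gaps}\label{sec:rays}

Let $f$, $U$, $W$, $\psi$, $\Omega$ be as in Theorem~\ref{thm:model}. The set $\psi(W)$ contains $[n,n+1]$ for some $n$, and hence $[n,\infty)$. After subtracting $n$ from $\psi$ we can define
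\[
\gamma(t)=(\psi|_W)^{-1}(t),\qquad t\ge0 .
\]
This is a simple analytic curve with $f(\gamma(t))=\gamma(t+1)$, and it tends to $\infty$ because $f^n\to\infty$ uniformly on $\gamma([0,1])$. By the Schwarz--Pick Lemma, the hyperbolic length of $\gamma([n,n+2])$ in $W$ does not increase with $n$. Thus \eqref{eq:koebe} gives
\begin{equation}\label{eq:linear}
|\gamma(t')|\le C(1+|\gamma(t)|)\qquad\text{whenever } |t-t'|\le1 .
\end{equation}

We need these curves for iterates of $f$ as well, so we isolate their properties.

\begin{defn*}[{\bf Ray and wall}]
Let $U$ be an invariant Baker domain of a map $F$, with model domain $\Omega$. A \emph{ray} of $U$ is a simple analytic curve $\gamma:[0,\infty)\to U$ tending to $\infty$, together with a holomorphic map $\psi:U\to\Omega$, such that \eqref{eq:linear} holds and, for some integer $k\ge1$,
\[
\psi\circ F=\psi+k,\qquad \psi(\gamma(t))=t,\qquad F(\gamma(t))=\gamma(t+k).
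\]
The ray has a \emph{wall on the left} if $y_+<\infty$, and a \emph{wall on the right} if $y_->-\infty$.
\end{defn*}

Note that $F(z)=O(|z|)$ as $z\to\infty$ on a ray. Since $\psi$ is locally conformal along $\gamma$, we have $\Im\psi>0$ immediately to the left of $\gamma$ and $\Im\psi<0$ immediately to its right.

An \emph{asymptotic curve} will always be a simple curve to $\infty$ along which $f$ has a finite limit. Consider $n\ge1$ curves that are rays of different Baker domains or asymptotic curves of different values. They are disjoint near $\infty$. Choose $R_0\ge1$ so large that $\D(0,R_0)$ contains their initial points, their mutual intersections and the poles of $f$. Replace each curve by the part starting at its last intersection with $\{|z|=R_0\}$. The shortened rays are still forward invariant.

\begin{defn*}[{\bf Gap}]
The \emph{gaps} are the $n$ components of the complement of the curves in $\{|z|>R_0\}$. The boundary of a gap consists of two \emph{sides}, which are consecutive curves, and a \emph{base}, which is an arc of $\{|z|=R_0\}$.
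\end{defn*}

For $n\ge2$ each gap is a Jordan domain in $\clC$. For $n=1$ the two sides of the only gap are the two sides of the same curve.

\begin{lem}\label{lem:narrow}
Let $g$ be a transcendental entire function of lower order $\mu<\infty$, and let $A\ge1$. All but at most $2A\mu$ gaps $G$ have the following property. If $u\ge0$ is subharmonic in $G$, continuous on $\overline G$, bounded on $\bd G$, and
\[
u(z)\le\log^+M(C|z|^A,g)+C\qquad\text{for } z\in G
\]
with some constant $C$, then $u$ is bounded in $G$.
\end{lem}

We call these gaps \emph{narrow} (for $g$ and $A$).

\begin{proof}
Suppose that $\ell>2A\mu$ gaps are not narrow. Choose $A'>A$ and $\kappa$ with $A'\mu<\kappa<\ell/2$. By the definition of the lower order, there are $r_k\to\infty$ with
\[
\log M(r_k^{A'},g)\le r_k^{\kappa}.
\]
Fix a point $z_G$ in each of the $\ell$ gaps. Let $G_k$ be the component of $G\cap\D(0,r_k)$ containing $z_G$, and let $\omega_k$ be the harmonic measure of $\bd G_k\cap\{|z|=r_k\}$ in $G_k$. By Lemma~\ref{lem:tsuji}, after passing to a subsequence, one of these gaps satisfies $\omega_k(z_G)\le Cr_k^{-\ell/2}$ for all $k$.

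Each $z\in G$ lies in $G_k$ for large $k$, and Harnack's inequality gives $\omega_k(z)\le C(z)r_k^{-\ell/2}$. If $u$ is as in the statement, then $u\le 2r_k^\kappa$ on $G_k$ for large $k$. By the maximum principle,
\[
u(z)\le\sup_{\bd G}u+2r_k^{\kappa}\,\omega_k(z).
\]
The last term tends to $0$. So this gap is narrow, a contradiction.
\end{proof}

\section{Flowers in gaps: Proof of Theorems A and B}\label{sec:flower}

The following proposition involves no growth hypothesis.

\begin{prop}\label{prop:flower}
Let $F$ be a transcendental meromorphic function with finitely many poles. Let $G$ be a gap with two different sides $\gamma$, $\delta$, such that $\overline G$ contains no pole of $F$. Suppose that some non-constant entire function $g$ is bounded on $G\cup F(G)$.
\begin{itemize}
\item[$(i)$] If $F$ has limits in $\clC$ along $\gamma$ and along $\delta$, then they are equal.
\item[$(ii)$] If $\gamma$ and $\delta$ are rays of different invariant Baker domains of $F$, then $F$ and $G$ satisfy $(b)$ and $(c)$ of Theorem~B.
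\end{itemize}
\end{prop}

\begin{proof}
By Liouville's Theorem there are arbitrarily large $b\in\C$ with $|g(b)|>\sup_{G\cup F(G)}|g|$. Such a point lies neither in $\overline G$ nor in $\overline{F(G)}$. Hence $1/(F-b)$ is bounded in $G$, and Lindel\"of's Theorem gives $(i)$. In case $(ii)$ it also shows that $F(z)\to\infty$ as $z\to\infty$ in $\overline G$.

\smallskip
\emph{Step 1: $F$ maps the end of $G$ into $G$.} Let $\beta$ be the base of $G$. The map $F$ is open, and it extends continuously to the compact set $\overline G\cup\{\infty\}$. Therefore
\[
\bd F(G)\subset F(\bd G)\subset\gamma\cup\delta\cup F(\beta).
\]
The set $G'=\C\setminus\overline G$ is a Jordan domain in $\clC$ with $\infty$ on its boundary. So it has a subdomain $G''$ that avoids the compact set $F(\beta)$ and contains all points of $G'$ of large modulus. The connected set $G''$ does not meet $\bd F(G)$, and it contains a point $b\notin F(G)$ as above. Thus $G''\cap F(G)=\emptyset$. Since $F\to\infty$ in $G$, it follows that $F(z)\in\overline G$ for all large $z\in G$. By openness, $F(z)\in G$ for these $z$.

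\smallskip
\emph{Step 2: reflection.} Let $\varphi:G\to\HH^+$ be conformal. By Carath\'eodory's Theorem it extends to a homeomorphism of the closures in $\clC$, and we normalize it by $\varphi(\infty)=0$. The ends of $\gamma$ and $\delta$ correspond to real intervals on opposite sides of $0$.

By Step~1, the map $\Phi=\varphi\circ F\circ\varphi^{-1}$ sends a small upper half-disc centred at $0$ into $\HH^+$. It is continuous and real on the diameter, and it fixes $0$. By Schwarz reflection, $\Phi$ extends holomorphically to a disc, and $\Phi'(0)>0$. Since $F$ moves points forward along the rays, $\Phi$ moves small real points of either sign strictly towards $0$. In particular $\Phi'(0)\le1$.

Suppose that $\Phi'(0)<1$. Then for a small disc $D$ centred at $0$, the set $V=\varphi^{-1}(D\cap\HH^+)$ is forward invariant and $F^n\to\infty$ on $V$. So the union of $V$ with the ends of $\gamma$ and $\delta$ is a connected subset of the Fatou set. This is impossible, because the rays lie in different components. Hence $\Phi(\zeta)=\zeta-c\zeta^{m+1}+\cdots$ with real $c\ne0$. The direction of motion on the two half-axes shows that $c>0$ and that $m$ is even. This proves $(b)$.

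\smallskip
\emph{Step 3: there is no wall facing $G$.} We treat $\gamma$, with its Baker domain $U$ and its map $\psi:U\to\Omega$. The argument for $\delta$ is the same. The half-axis corresponding to $\gamma$ is an attracting direction of $\Phi$. Let $P$ be a symmetric petal around it, with Fatou coordinate $\alpha$. Then $\alpha$ maps $P\cap\HH^+$ onto a quadrant
\[
Q=\{x+\sigma iy:\ x>0,\ y>0\},\qquad \sigma\in\{1,-1\},
\]
and it maps $P\cap\R$ onto the positive real axis. The set $\varphi^{-1}(P\cap\HH^+)$ is forward invariant, its points tend to $\infty$ locally uniformly, and it is adjacent to $\gamma$. So it is contained in $U$.

Consider
\[
v=\Im\,(\psi\circ\varphi^{-1}\circ\alpha^{-1}).
\]
This function is harmonic in $Q$ and extends continuously by $0$ to the positive real axis. As $\psi\circ F-\psi$ is a real constant, $v(w+1)=v(w)$. The mean of a periodic harmonic function over a period is an affine function of the height. Hence, for some $\lambda\in\R$,
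\[
\int_1^2 v(x+\sigma iy)\,dx=\lambda y\qquad\text{for all } y>0 .
\]
If $G$ lies to the left of $\gamma$, then $v>0$ at the points of $Q$ near $[1,2]$. So $\lambda>0$, the function $\Im\psi$ is unbounded above, and $y_+=\infty$. If $G$ lies to the right, then $\lambda<0$ and $y_-=-\infty$. This proves $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Write $f=E/P$, where $E$ is entire and $P$ is a polynomial of degree $d\ge0$ whose zeros are the poles of $f$. Write $E=P_1+z^{d+1}g$, where $P_1$ is a polynomial of degree at most $d$. Then $g$ is a transcendental entire function with $T(r,g)=T(r,f)+O(\log r)$, so it has lower order $\mu$. Moreover,
\begin{equation}\label{eq:fg}
C^{-1}(1+|g(z)|)\le 1+\frac{|f(z)|}{|z|}\le C(1+|g(z)|)\qquad\text{for } |z|\ge R_0 .
\end{equation}
Since $f(z)=O(|z|)$ on each of our curves, $g$ is bounded on each of them. The map $f$ sends each ray into itself and each asymptotic curve into a bounded set, so $g\circ f$ is bounded on the curves as well. Thus $g$ and $g\circ f$ are bounded on the boundary of every gap.

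By Lemma~\ref{lem:narrow} with $A=1$, all but at most $2\mu$ gaps are narrow. Let $G$ be one of the narrow gaps. Taking $u=\log^+|g|$, we see that $g$ is bounded in $G$. By Liouville's Theorem, $G$ is therefore not the only gap, so it has two different sides. By \eqref{eq:fg} we have $|f(z)|\le C|z|$ in $G$, whence
\[
\log^+|g(f(z))|\le\log^+M(C|z|,g)\qquad\text{for } z\in G .
\]
A second use of narrowness shows that $g\circ f$ is bounded in $G$.

Now Proposition~\ref{prop:flower} applies to $F=f$. The limit of $f$ is $\infty$ along every ray, while the limits along the asymptotic curves are finite and distinct. So part $(i)$ gives $(a)$, and part $(ii)$ gives $(b)$ and $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Take any $s'\le s$ simply parabolic domains, $h'\le h$ hyperbolic domains and $a'\le a$ asymptotic values, with $s',h',a'$ finite, and choose the corresponding curves. Mark each side of a ray that has a wall, and both sides of each asymptotic curve. There are $s'+2h'+2a'$ marked sides. By Theorem~B, each of them faces one of at most $2\mu$ exceptional gaps. A gap is faced by two sides, so $s'+2h'+2a'\le4\mu$.
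\end{proof}

\begin{proof}[Proof of Corollary~A']
Suppose that an invariant Baker domain $U$ contains no critical point and no asymptotic value. Then $f:U\to U$ is a covering map, so the arcs $\gamma([n,n+1])$ of a ray all have the same hyperbolic length in $U$. If $\Omega=\C$, then $\psi(W)$ contains discs $\D(n,R_n)$ with $R_n\to\infty$, and the Schwarz--Pick Lemma shows that these lengths tend to $0$. Hence $U$ is not doubly parabolic. Consequently at most $s+h+a\le4\mu$ invariant Baker domains contain no critical point, which proves $(a)$.

For $(b)$, take one ray and $a$ asymptotic curves. None of the $a+1$ gaps has two different rays as its sides, so $a+1\le2\mu$ by Theorem~B.
\end{proof}

\begin{rem}
Let $G$ be a gap as in Theorem~B. Any further invariant Baker domain whose ray ends in $G$ contains $\varphi^{-1}(P_j)$ for one of the $m/2-1$ petals $P_j\subset\HH^+$. On this set $f$ is conjugate to $w\mapsto w+1$ on a right half-plane. So there are only finitely many such domains, and they are doubly parabolic by Theorem~\ref{thm:step}.
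\end{rem}

\section{Cycles of Baker domains: Proof of Theorem C}\label{sec:periodic}

Let $f$ be entire and let $U_0,\dots,U_{q-1}$ be a cycle of Baker domains. Take $\gamma_0$, $\psi$, $\Omega$ from Section~\ref{sec:rays} for the map $f^q$ on $U_0$, and put
\[
\gamma_j=f^j\circ\gamma_0,\qquad \psi_j=\psi\circ f^{q-j}-1\quad\text{on } U_j,\qquad j=0,\dots,q-1.
\]
Since $f^{q-j}(\gamma_j(t))=\gamma_0(t+1)$, the curve $\gamma_j$ is simple, tends to $\infty$ and satisfies $\psi_j(\gamma_j(t))=t$. It satisfies \eqref{eq:linear} by the same argument as before, applied in the simply connected domain $U_j$. So for every multiple $p$ of $q$, the curves $\gamma_j$ are rays for $F=f^p$, all with the same model domain $\Omega$. In particular, they all have the same walls.

In both parts of the proof we fix finitely many cycles and a common multiple $p$ of their periods. We set
\[
F=f^p,\qquad g(z)=\frac{F(z)-F(0)}{z}.
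\]
Then $g$ is a non-constant entire function and $|g|\le|F|+C$ in $\C$. As in the proof of Theorem~B, the functions $g$ and $g\circ F$ are bounded on all the rays $\gamma_j$ and on asymptotic curves of $f$. In each cycle we shall select \emph{one} ray. We call a gap of the resulting system \emph{good} if $g$ and $g\circ F$ are bounded in it. By Liouville's Theorem a good gap has two different sides, so Proposition~\ref{prop:flower} applies to it.

\begin{proof}[Proof of Theorem~C$\,(a)$]
Fix $A'>A$. Number each cycle so that the point $z$ in the definition of balance lies in $U_0$, and select the ray $\gamma_0$. Add finitely many asymptotic curves of distinct values.

By the Schwarz--Pick Lemma and \eqref{eq:koebe}, the numbers $|f^{nq+j}(z)|$ and $|\gamma_j(n)|$ are comparable for large $n$. Together with \eqref{eq:linear}, the balance condition shows that for every $j\ge0$ the function
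\[
u_j(w)=\log^+\frac{|f^j(w)|}{|w|^{A'}}
\]
is bounded on the selected rays. It is bounded on the asymptotic curves as well.

Let $G$ be narrow for $f$ and $A'$. We have $u_0=0$ in $G$. If $u_j$ is bounded in $G$, then $u_{j+1}(w)\le\log^+M(C|w|^{A'},f)$ there, so $u_{j+1}$ is bounded too. By induction, every iterate of $f$ has at most polynomial growth in $G$, and hence so do $g$ and $g\circ F$. As $f$ is transcendental, narrowness applies to $\log^+|g|$ and $\log^+|g\circ F|$. So $G$ is good.

By Proposition~\ref{prop:flower}$(i)$, the gap $G$ does not lie between a ray and an asymptotic curve. Nor does it lie between two asymptotic curves: otherwise $f$ would be bounded in $G$ by narrowness, contrary to Lindel\"of's Theorem. So both sides of $G$ are rays, and no wall faces $G$ by Proposition~\ref{prop:flower}$(ii)$.

At most $2A'\mu$ gaps are not narrow. Counting marked sides as in the proof of Theorem~A gives $s+2h+2a\le4A'\mu$. Now let $A'\to A$.
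\end{proof}

For a general cycle, the component in which orbits are largest may change infinitely often. We therefore select the rays along a sequence of scales and work with truncated curves.

\begin{proof}[Proof of Theorem~C$\,(b)$]
Fix finitely many cycles of period dividing $p$. Let $\ell$ be the least integer greater than $4p\mu$, and choose $\kappa>\mu$ with $2p\kappa<\ell/2$. There are $r_k\to\infty$ such that, for every fixed $C$,
\begin{equation}\label{eq:scale}
\log M(Cr_k,f)\le B_k:=r_k^{\kappa}\qquad\text{for large } k.
\end{equation}

For a given cycle, let $t_k$ be the first time at which $\max_j|\gamma_j(t)|=r_k$. After passing to a subsequence, we may assume that in each cycle the maximum at time $t_k$ is attained by one index $j$, independent of $k$. We select this ray $\gamma_j$ and form the gaps. We claim that fewer than $\ell$ gaps fail to be good. By Proposition~\ref{prop:flower}$(ii)$ and the count of walls, this gives $s+2h\le2(\ell-1)\le 8p\mu$.

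Cut each selected ray at the time $t_k$, which is when it first meets $\{|z|=r_k\}$. The resulting arcs divide the annulus $\{R_0<|z|<r_k\}$ into sectors. To a gap $G$ corresponds the sector $Q_k$ with the same base, and each compact subset of $G$ lies in $Q_k$ for large $k$. For $i\le 2p$, the map $f^i$ sends $\gamma_j(t)$ to a point $\gamma_{j'}(t+l)$ with $0\le l\le2p$. So by \eqref{eq:linear} and the choice of $t_k$, there is $C_1\ge1$ such that for large $k$
\begin{equation}\label{eq:sides}
|f^i|\le C_1r_k\quad\text{on the arcs and on }\{|z|=R_0\},\qquad 0\le i\le 2p .
\end{equation}

Suppose that $\ell$ gaps are not good. Let $\omega_k$ be the harmonic measure in $Q_k$ of its outer circular arc. By Lemma~\ref{lem:tsuji} and Harnack's inequality, along a subsequence one of these gaps satisfies
\begin{equation}\label{eq:small}
\omega_k(z)\le C(z)\,r_k^{-\ell/2}\qquad\text{for } z\in G \text{ and } k\ge k(z).
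\end{equation}
Put $Q_k^i=\{z\in Q_k:\ \omega_k(z)<B_k^{-i}\}$, so that $Q_k^0=Q_k$. We show by induction that
\begin{equation}\label{eq:cascade}
|f^i|\le eC_1r_k\quad\text{on } Q_k^i,\qquad 0\le i\le 2p-1 .
\end{equation}
This is clear for $i=0$. If it holds for some $i$, then $\log|f^{i+1}|\le B_k$ on $Q_k^i$ by \eqref{eq:scale}. The function
\[
\log|f^{i+1}|-\log(C_1r_k)-B_k^{i+1}\omega_k
\]
is subharmonic and bounded above in $Q_k^i$. Apart from the endpoints of the outer arc, a boundary point of $Q_k^i$ either lies in the set where \eqref{eq:sides} holds, or satisfies $\omega_k=B_k^{-i}$. In both cases the upper limit of our function there is at most $0$. So the function is non-positive, which gives \eqref{eq:cascade} for $i+1$.

Let $H$ be $g$ or $g\circ F$. By \eqref{eq:scale} and \eqref{eq:cascade}, we have $\log^+|H|\le2B_k$ on $Q_k^{2p-1}$ for large $k$. Apart from the same two endpoints, the boundary of $G\cap Q_k^{2p-1}$ lies in $\bd G\cup\{\omega_k=B_k^{1-2p}\}$. The maximum principle yields
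\[
\log^+|H|\le\sup_{\bd G}\log^+|H|+2B_k^{2p}\,\omega_k\qquad\text{in } G\cap Q_k^{2p-1}.
\]
Fix $z\in G$. By \eqref{eq:small} and the choice of $\kappa$, we have $B_k^{2p}\omega_k(z)\to0$. In particular $z\in Q_k^{2p-1}$ for large $k$, and in the limit we find that $H$ is bounded in $G$. So $G$ is good. This contradiction proves the claim.
\end{proof}

If a cycle of period $q$ contains no critical point and no asymptotic value of $f$, then $f^q:U_0\to U_0$ is a covering map. As in the proof of Corollary~A', the cycle is then not doubly parabolic. Since $a\le2\mu$, the last assertion of Theorem~C follows.

\section{Examples}\label{sec:ex}

In this section we prove Theorem~D. Define odd entire functions of exponential type by
\[
K(w)=\frac1c\int_0^w\Big(\frac{\sin t}{t}\Big)^4dt,\qquad
L(w)=\int_0^w\frac{K(t)}{t}\,dt,\qquad\text{where } c=\int_0^\infty\Big(\frac{\sin t}{t}\Big)^4dt .
\]
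Then $L(w)/w=H(w^2)$ for a real entire function $H$ of order $1/2$. Put
\[
f_N(z)=z\,\big(1+H(z^N)\big)\quad (N\ge1),\qquad f_\infty(z)=z+H(e^z).
\]
The map $f_N$ has order $N/2$ and commutes with the rotation by $2\pi/N$. The map $f_\infty$ commutes with the translation by $2\pi i$. Theorem~D is contained in the following statement.

\begin{thm}\label{thm:ex}
Let $f$ be $f_N$ or $f_\infty$. All large positive real numbers lie in a hyperbolic invariant Baker domain $U$ of $f$. The images of $U$ under the $N$ rotations, respectively under the translations by $2\pi i\mathbb Z$, are pairwise distinct.
\end{thm}

Indeed, Theorem~A then gives $2N\le4\mu$ for $f_N$, so its lower order is $N/2$ and equality holds.

\begin{proof}
\emph{Existence of $U$.} We use the coordinate $w=x+iy$, $x>0$, given by $z(w)=w^{2/N}$ for $f_N$ and by $z(w)=2\log w$ for $f_\infty$. Where $L(w)/w$ and $\arg w$ are small, $f$ takes the form
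\[
T(w)=w\,\Theta\Big(\frac{L(w)}{w}\Big),\qquad \Theta(t)=(1+t)^{N/2}\quad\text{or}\quad\Theta(t)=e^{t/2}.
\]
Let $\beta=\Theta'(0)>0$. Suppose that $x$ is large and $|y|\le\frac18\log x$. Integrating along the real axis and then vertically, and using $|\sin t|\le e^{|\Im t|}$, we get
\[
K(w)=1+O(x^{-3}),\qquad L(w)=\log w+c_0+O(x^{-3})
\]
with a real constant $c_0$. Write $\Lambda(x)=\log x+c_0$. Then
\[
\Re T(w)=x+\beta\Lambda(x)+O\Big(\frac{\log^2x}{x}\Big),\qquad
T'(w)=1+\frac\beta x+O\Big(\frac{\log^2x}{x^2}\Big).
\]
Let $T(w)=x'+iy'$. Since $T$ is real on the real axis, the second estimate gives $y'=y\,(1+\beta/x+O(x^{-3/2}))$. The first gives $\Lambda(x')=\Lambda(x)(1+\beta/x+O(x^{-3/2}))$. Hence
\[
x'\ge x+1,\qquad \frac{y'}{\Lambda(x')}=\frac{y}{\Lambda(x)}\,\big(1+O(x^{-3/2})\big).
\]
It follows by induction that, if $x_*$ is large, every orbit starting in
\[
\Sigma=\{x>x_*,\ |y|<\Lambda(x)/20\}
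\]
stays in $\{|y|<\Lambda(x)/10\}$, and that $T^n\to\infty$ uniformly on $\Sigma$. The real half-line in $\Sigma$ is forward invariant. So $z(\Sigma)$ lies in an invariant Baker domain $U$ of $f$, which is symmetric with respect to $\R$.

\smallskip
\emph{The size of $U$.} Take a real orbit $x_n=T^n(x_0)$ in $\Sigma$, and put $z_n=z(x_n)$ and $d_n=\dist(z_n,\bd U)$. Note that $z_{n+1}-z_n$ is comparable to $z'(x_n)\log x_n$. We claim that
\begin{equation}\label{eq:dn}
d_n=O(z_{n+1}-z_n).
\end{equation}
If not, then for infinitely many $n$ the image of $\Delta_n=\D(x_n,3\log x_n)$ under $z(w)$ lies in $\D(z_n,d_n/2)$. On this image $|f|\le Cz_n$, by the Schwarz--Pick Lemma and \eqref{eq:koebe}. For both kinds of $f$, this gives $|L|\le Cx_n\log x_n$ on $\Delta_n$. By Cauchy's estimates,
\[
K'(w)=L'(w)+wL''(w)=O(x_n^2)\qquad\text{at } w=x_n+2i\log x_n .
\]
But at this point $|K'(w)|=|\sin w|^4/(c|w|^4)$ is comparable to $x_n^4$. This contradiction proves \eqref{eq:dn}.

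\smallskip
\emph{The type of $U$.} By \eqref{eq:dn} and Theorem~\ref{thm:step}, we have $\Omega\ne\C$. Let $\psi$ and $W$ be as in Theorem~\ref{thm:model}. The map $\psi^*(z)=\overline{\psi(\bar z)}$ also satisfies $\psi^*\circ f=\psi^*+1$, and it takes values in the mirror image $\Omega^*$ of $\Omega$. So $\tau=\psi^*\circ(\psi|_W)^{-1}$ extends, by means of $\tau(\omega+1)=\tau(\omega)+1$, to a holomorphic map $\Omega\to\Omega^*$. By Cauchy's Theorem, the mean of $\Im\tau$ over a horizontal unit segment at height $y$ equals $y$ plus a constant. Hence, if $\Omega$ is unbounded upwards or downwards, then $\Omega^*$ is unbounded in the same direction. This rules out a half-plane, so $U$ is hyperbolic.

\smallskip
\emph{The images of $U$ are distinct.} Let $S$ be one of the rotations or translations, other than the identity. If $S(U)=U$, then $\varrho_U(z_n,S(z_n))$ is bounded by the Schwarz--Pick Lemma, because $S$ commutes with $f$. However, \eqref{eq:dn} gives $d_n=o(z_n)$ for $f_N$ and $d_n=o(1)$ for $f_\infty$. In both cases $|S(z_n)-z_n|/d_n\to\infty$, which contradicts \eqref{eq:koebe}.
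\end{proof}

\end{document}
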